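\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\de}{\delta}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\fp}{fp}

\begin{document}
\title{Bubble towers for mean field equations with variable intensities on compact Riemann surfaces without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
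\maketitle

\begin{abstract}
\noindent We construct solutions of the asymmetric sinh-Poisson mean field equation on a compact Riemann surface which blow up at $m$ points and carry, at each point, a tower of alternating bubbles of prescribed height. No symmetry of the surface or of the potentials is assumed. Under sign conditions the solutions exist for all parameters in a full quadrant at the critical pair. Without these sign conditions we still obtain a two-parameter family. Towers of height one are the solutions found by Figueroa. For the sinh-Gordon equation on any closed surface, every sufficiently large pair of local masses allowed by the quantization theorem occurs.
\end{abstract}

\section{Introduction}

On a closed connected Riemann surface $(S,g)$ we study the equation
\begin{equation}\label{mf}
-\Delta_g u=\sum_{s=1}^2a_s\la_s\left(\frac{V_se^{a_su}}{\int_SV_se^{a_su}dv_g}-\frac1{|S|}\right),\qquad a_1=1,\quad a_2=-\tau .
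\end{equation}
Here $\tau,\la_1,\la_2>0$, and $V_1,V_2\ge0$ are smooth. In Onsager's theory of two-dimensional turbulence, \eqref{mf} describes two species of vortices with intensities $1$ and $-\tau$; see \cite{SS}. For $\tau=1$ it is the sinh-Gordon mean field equation. In that case the two local masses at a blow-up point are $4\pi k(k+1)$ and $4\pi k(k-1)$ for some integer $k\ge1$ \cite{OS,JWYZ,JWY}.

Figueroa \cite{F}, extending \cite{EF}, constructed solutions of \eqref{mf} with $m_1$ positive and $m_2$ negative bubbles at distinct points. His hypotheses are a stable critical set of a vortex Hamiltonian $\varphi_m^*$ and sign conditions on certain quantities $A_s^*,B_s^*$. Each point carries one bubble, and the proof ties the parameters together by $|\la_1-8\pi m_1|=|\la_2\tau^2-8\pi m_2|$.

Solutions in which both species concentrate at one point, as a tower of bubbles, were found on planar domains by Grossi and Pistoia \cite{GP} for $\tau=1$ and by Pistoia and Ricciardi \cite{PR} for general $\tau$; see also \cite{AJY}. The domains in \cite{GP,PR} are symmetric about the blow-up point, which removes the non-radial kernel of the linearized equation. It is conjectured in \cite{GP} that the symmetry is unnecessary. The towers of \cite{F2} surround a shrinking hole, and the related construction for Toda systems on surfaces in \cite{HZ} assumes a rotational symmetry. We know of no construction of towers for \eqref{mf} on a surface without symmetry. We give one here, with arbitrary heights and any number of points.

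\medskip
A \emph{tower of height $k$} is a sequence $s(1),\dots,s(k)$ in which $1$ and $2$ alternate. The number $s(i)$ is the species of the $i$-th bubble, counted from the inside. Put $\nu_i=a_{s(i)}$ and
\begin{equation}\label{beta}
\be_1=1,\qquad \be_{i+1}=1+\Big|\frac{\nu_{i+1}}{\nu_i}\Big|(1+\be_i),\qquad M_s=\sum_{s(i)=s}\be_i,\qquad N=\sum_{i=1}^k\frac{\be_i}{\nu_i}.
\end{equation}
The \emph{resonant levels} form the set $\RR=\{i\ge2:\be_i\in\mathbb N\}$. Fix $m\ge1$ towers, with data $k_j$, $s_j(i)$, $\nu_{ji}$, $\be_{ji}$, $M_{js}$, $N_j$, $\RR_j$. The corresponding critical parameters are
$$\la_s^*=\frac{8\pi}{a_s^2}\sum_{j=1}^mM_{js}.$$

Let $G$ be the Green function of $-\Delta_g$ with zero mean, $H(x,x)=\lim_{x'\to x}[G(x',x)+\frac1{2\pi}\log d_g(x',x)]$, and $K$ the Gaussian curvature. Let $\Omega$ be the set of $m$-tuples of distinct points of $\{V_1V_2>0\}$. For $\xi\in\Omega$ set $u_\xi=8\pi\sum_jN_jG(\cdot,\xi_j)$ and
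\begin{equation}\label{Phi}
\Phi(\xi)=\frac1{4\pi}\sum_{j,s}\frac{M_{js}}{a_s^2}\log V_s(\xi_j)+\sum_jN_j^2H(\xi_j,\xi_j)+\sum_{j\ne l}N_jN_lG(\xi_j,\xi_l).
\end{equation}
On $\{V_s>0\}$ define
$$\KK_s=\Delta_g\log V_s-2K+\frac{8\pi a_s}{|S|}\sum_jN_j .$$
On a compact set $\DD\subset\Omega$ of critical points of $\Phi$ we shall assume
\begin{equation}\label{res}
\be_{ji}\ne2\quad\text{and}\quad \KK_{s_j(i)}(\xi_j)\ne0\qquad\text{for all }\xi\in\DD,\ 1\le j\le m,\ i\in\RR_j .
\end{equation}
This condition is empty if $\tau$ is irrational or if all the heights are one. The exponent $2$ occurs only when $\tau\in\{\frac12,2\}$, and then only for one of the two choices of $s(1)$.

We say that a family of solutions of \eqref{mf} \emph{forms the given towers on $\DD$} if $\la\to\la^*$ along the family and the following holds. There are $\xi\in\Omega$ with $\operatorname{dist}(\xi,\DD)\to0$, and scales $\de_{ji}\to0$ with $\de_{ji}/\de_{j,i+1}\to0$, such that
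\begin{gather}
u=u_\xi-\sum_{j=1}^m\sum_{i=1}^{k_j}\frac2{\nu_{ji}}\log\Big(1+\Big(\frac{\de_{ji}}{d_g(\cdot,\xi_j)}\Big)^{2\be_{ji}}\Big)+o(1)\quad\text{uniformly on }S,\label{prof}\\
\frac{a_s^2\la_sV_se^{a_su}}{\int_SV_se^{a_su}dv_g}-8\pi\sum_{j=1}^mM_{js}\,\boldsymbol\delta_{\xi_j}\rightharpoonup0\quad\text{as measures},\quad s=1,2.\label{conc}
\end{gather}

Two further quantities decide on which side of $\la_s^*$ the parameter $\la_s$ lies. Let $\bar\be_j=\be_{jk_j}$, $J_s=\{j:s_j(k_j)=s\}$ and $q_s=\max(\{1\}\cup\{\bar\be_j:j\in J_s\})$. Take an isothermal coordinate $y_j$ centred at $\xi_j$ whose conformal factor is $1+O(|y_j|^2)$, and write $B_r(\xi_j)=\{|y_j|<r\}$. For $j\in J_s$ the function $\rho_j=|y_j|^{2+2\bar\be_j}V_se^{a_su_\xi}$ is smooth and positive near $\xi_j$. If $q_s>1$, put
$$A_s(\xi)=\sum_{j\in J_s,\ \bar\be_j=q_s}\rho_j(\xi_j)^{1/q_s}\KK_s(\xi_j),\qquad B_s(\xi)=0 .$$
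If $q_s=1$, put $A_s(\xi)=4\pi\sum_{j\in J_s}(\Delta_g\rho_j-2K\rho_j)(\xi_j)$ and
\begin{align*}
B_s(\xi)={}&-2\pi\sum_{j\in J_s}(\Delta_g\rho_j-2K\rho_j)(\xi_j)\log\rho_j(\xi_j)-\frac{A_s(\xi)}2\\
&+\lim_{r\to0}\Big[8\int_{S\setminus\bigcup_{j\in J_s}B_r(\xi_j)}V_se^{a_su_\xi}dv_g-\frac{8\pi}{r^2}\sum_{j\in J_s}\rho_j(\xi_j)-A_s(\xi)\log\frac1r\Big].
\end{align*}
In particular $A_s=0$ and $B_s>0$ when $J_s=\emptyset$. When all the heights are one, $\Phi,A_s,B_s$ are the functions $\varphi_m^*,A_s^*,B_s^*$ of \cite{F}. The notions of stability used below are given in Definition \ref{stable}.

\begin{theo}\label{main}
Let $\DD$ be a homologically stable critical set of $\Phi$ satisfying \eqref{res}. Let $\sigma_1,\sigma_2\in\{-1,1\}$, and assume that for $s=1,2$ and some constant $C$
\begin{equation}\label{sign}
\sigma_sA_s\ge-C|\nabla\Phi|\ \text{ near }\DD,\qquad \max\{\sigma_sA_s,\sigma_sB_s\}>0\ \text{ on }\DD .
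\end{equation}
Then there is $\varrho_0>0$ such that \eqref{mf} has a solution $u_\la$ for every $\la=(\la_1,\la_2)$ with
$$0<\sigma_1(\la_1-\la_1^*)<\varrho_0,\qquad 0<\sigma_2(\la_2-\la_2^*)<\varrho_0 .$$
As $\la\to\la^*$, with no relation between the two differences, $u_\la$ forms the given towers on $\DD$.
\end{theo}

For heights one, \eqref{sign} follows from the sign hypotheses of \cite[Theorems 1.1 and 1.2]{F}. If $\la$ is not prescribed, \eqref{sign} can be dropped, and the stability notion of \cite{F} suffices.

\begin{theo}\label{free}
Let $\DD$ be a stable critical set of $\Phi$ satisfying \eqref{res}. For all sufficiently small $\e_1,\e_2>0$ there is a function $u_\e$ of zero mean which solves \eqref{mf} with
$$\la_s=a_s^{-2}\e_s\int_SV_se^{a_su_\e}dv_g,\qquad s=1,2 .$$
As $(\e_1,\e_2)\to0$, with no relation between $\e_1$ and $\e_2$, $u_\e$ forms the given towers on $\DD$.
\end{theo}

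We record three limitations. Theorem \ref{main} covers the stable sets listed in \cite{F}, namely extremal sets and isolated critical points of nonzero degree, but we do not prove it for an arbitrary stable set. We do not treat the exponent $2$, for which the whole Hessian of the potential already matters in the singular Liouville equation \cite{DWZ1}. Finally, the planar conjecture of \cite{GP} is not decided here, since the analogue of $\KK_s$ vanishes identically in that problem.

\medskip
The radial ansatz and the exponents \eqref{beta} come from \cite{GP,PR}. We work in spaces with power weights, in the spirit of Baraket and Pacard \cite{BP}. A suitable choice of coordinates makes the error quadratic in the distance to the centre, and the linear estimates then have no logarithmic loss. This is why the two small parameters can be independent. Each resonant bubble has two non-radial parameters \cite{PT}. For a single singular Liouville bubble it is known that the Laplacian of the potential determines them; see D'Aprile \cite{D} and D'Aprile, Wei and Zhang \cite{DWZ2}. In a tower this effect competes with the interaction between levels, which we control by using that the potentials $2\be^2\sech^2\be t$ are reflectionless.

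Section \ref{secex} contains consequences and examples. The approximate tower is built in Section \ref{secapp}. Section \ref{secred} carries out the reduction and proves both theorems, using the properties of the reduced energy established in Section \ref{secen}. Appendices A and B contain the linear and the nonlinear analysis of one tower.

\section{Consequences and examples}\label{secex}

\begin{dfn}\label{stable}
Let $\DD\subset\Omega$ be a compact set of critical points of $\Phi$. Following \cite{Li,F}, we call $\DD$ \emph{stable} if, for each compact neighbourhood $U$ of $\DD$, all functions close enough to $\Phi$ in $C^1(U)$ have a critical point in $U$. We call $\DD$ \emph{homologically stable} if each neighbourhood of $\DD$ contains an isolating neighbourhood $\NN$ for the flow $\dot\xi=\nabla\Phi$ whose Conley index has nonzero homology over some field.
\end{dfn}

Recall that a compact set is an isolating neighbourhood if no complete orbit contained in it meets its boundary. We use three standard facts from \cite{C}. The index is constant along a continuous family of flows for which the set stays isolating. The product with a hyperbolic linear flow shifts the homology of the index. If the index is nontrivial, the set contains a complete orbit.

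An isolated critical point of nonzero degree is stable in both senses, since the Euler characteristic of its index is the degree up to sign. So is the set of all maximum points, or of all minimum points, when it is compact and nonempty. In that case take for $\NN$ a nearby regular superlevel or sublevel set; the homology is $H_*(\NN;\mathbb Z_2)$ or $H_*(\NN,\partial\NN;\mathbb Z_2)$.

\begin{cor}\label{cor1}
Let $(S,g)$ and $V_1,V_2>0$ be arbitrary.
\begin{itemize}
\item[(a)] If $\tau$ is irrational, every single tower, and every pair of towers with $N_1N_2<0$, is formed by solutions of \eqref{mf} on the maximum set of $\Phi$.
\item[(b)] For every $\tau>0$ there is $k_0$ with the following property. Every single tower of height $k\ge k_0$ with $\be_2\ne2$ is formed by solutions $u_\la$ which exist whenever $\la_1-\la_1^*$ and $\la_2-\la_2^*$ are positive and small.
\end{itemize}
\end{cor}
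\begin{proof}
The maximum set is compact and nonempty; for two towers, $\Phi\to-\infty$ at the diagonal. Hence (a) follows from Theorem \ref{free}. For (b), Lemma \ref{exp} gives $a_{s(k)}N=(1+\be_k)/2\to\infty$ as $k\to\infty$. For large $k$, therefore, $\KK_{s(k)}>0$ on $S$ and the other $\KK_s$ is negative on $S$. Thus \eqref{res} holds and $A_{s(k)}>0$. For the other species $J_s=\emptyset$. Theorem \ref{main} applies with $\sigma_1=\sigma_2=1$.
\end{proof}

\begin{cor}\label{cor2}
Let $\tau=1$ and $V_1=V_2\equiv1$, and let $k\ge2$ satisfy $|S|\max_S|K|<4\pi k$. Then \eqref{mf} has a solution whenever $\la_1-4\pi k(k+1)$ and $\la_2-4\pi k(k-1)$ are positive and small. As these differences tend to zero, the solutions blow up, along subsequences, at a single point with local masses $4\pi k(k+1)$ and $4\pi k(k-1)$.
\end{cor}
\begin{proof}
Take $s(k)=1$. Then $\be_i=2i-1$, $N=k$, $M_1=k(k+1)/2$ and $M_2=k(k-1)/2$. Moreover $\KK_1=8\pi k/|S|-2K>0$ and $\KK_2=-8\pi k/|S|-2K<0$. Conclude as in Corollary \ref{cor1}(b).
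\end{proof}

The case $k=1$ is contained in Theorem \ref{free}, and $u\mapsto-u$ exchanges the two species. So when $|S|\max|K|<8\pi$, \emph{every} pair of local masses allowed by \cite{JWYZ,JWY} occurs. This applies to all metrics which are $C^2$-close to a flat torus or to a round sphere.

\section{Approximation of the solution}\label{secapp}

In this section we fix one tower, none of whose exponents equals $2$. The following arithmetic facts are essentially in \cite{PR}.

\begin{lem}\label{exp}
Let $N^{(i)}=\sum_{l\le i}\be_l/\nu_l$. Then $2\nu_iN^{(i-1)}=1-\be_i$, $2\nu_iN^{(i)}=1+\be_i$ and $N^2=\sum_sM_s/a_s^2$. Moreover $\be_i>3$ for $i\ge3$. If $i\in\RR$, then $\be_l\ne\be_i$ for all $l\ne i$; also $\be_i\ge3$, and $\be_i\ge4$ when $\tau\ne1$.
\end{lem}
\begin{proof}
The first two identities follow by induction. They give $(N^{(i)})^2-(N^{(i-1)})^2=\be_i/\nu_i^2$, and hence the third. With $\vartheta=|\nu_2/\nu_1|$ we have $\be_i=1+(i-1)(1+1/\vartheta)$ for odd $i$ and $\be_i=-1+i(1+\vartheta)$ for even $i$. This gives the lower bounds. If $\RR\ne\emptyset$, then $\vartheta=n_1/n_2$ with coprime integers $n_1,n_2$. An integer exponent is congruent modulo $n_1+n_2$ to $1$ for odd $i$ and to $-1$ for even $i$. Two such exponents could therefore coincide only if $\vartheta=1$, and then $\be_i=2i-1$.
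\end{proof}

Fix $0<r_0\le\frac14$ and write $D_r=\{y\in\mathbb R^2:|y|<r\}$. The local problem is
\begin{equation}\label{loc}
\Delta v+\sum_{s=1}^2a_s^{-1}e^{\ell_s+f_s(y)+a_sv}=0\quad\text{in }D_{4r_0}.
\end{equation}
We allow complex data, so that Cauchy's inequality will give the derivative estimates. Put $\e_s=|e^{\ell_s}|$, $\eb=\max\{\e_1,\e_2\}$ and $\alpha_s=\Delta f_s(0)$. Given $C_0>1$, let $\mathcal P$ be the set of $(\ell,f)\in\mathbb C^2\times C^4(\overline D_{4r_0};\mathbb C^2)$ such that
\begin{equation}\label{data}
\begin{gathered}
f_s(0)=0,\qquad \nabla f_s(0)=0\ \text{ if }M_s>0,\\
\eb<\e_0,\qquad|\operatorname{Im}\ell_s|<\eta_0,\qquad\|f_s\|_{C^4}<C_0,\qquad|\alpha_{s(i)}|>1/C_0\ \text{ for }i\in\RR.
\end{gathered}
\end{equation}
It is open in the complex Banach space defined by the first line. We write $X\ls Y$ or $X=O(Y)$ for $|X|\le CY$ uniformly on $\mathcal P$, and $X\asymp Y$ for a two-sided bound. The letter $c$ denotes small positive constants which may change from line to line, and $\e_0$ is decreased whenever needed.

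Use the coordinates $y=re^{\mathrm i\theta}$ and $t=\log r\le T:=\log4r_0$, and put $\Delta_c=\partial_t^2+\partial_\theta^2$. Define $t_k,\dots,t_1$ successively by
\begin{equation}\label{ti}
2\be_it_i+\log(8\be_i^2)=\ell_{s(i)}-4\nu_i\sum_{l>i}\frac{\be_lt_l}{\nu_l}.
\end{equation}
We fix $\eta_0$ so small that $|\be_i\operatorname{Im}t_i|\le\pi/8$ for all $i$. Set $\de_i=|e^{t_i}|$, $\de_0=0$ and
$$x_i=\min\Big\{\frac r{\de_i},\frac{\de_i}r\Big\},\qquad Z_i=\sech\be_i(t-t_i),\qquad\Theta_i=\tanh\be_i(t-t_i),\qquad\om_i=2\be_i^2Z_i^2 .$$
Then $|Z_i|\asymp x_i^{\be_i}$. For $a>0$ we shall often use
\begin{equation}\label{el}
r^ax_i^a\le\de_i^a,\qquad\de_i^ax_i^a\le r^a,\qquad\int_{\mathbb R}x_i^a\,dt=2/a .
\end{equation}
The approximate solution is
$$W=-4Nt-\sum_{i=1}^k\frac2{\nu_i}\log\big(1+e^{-2\be_i(t-t_i)}\big).$$
It is continuous at $y=0$ and satisfies $-\Delta_cW=\sum_i\om_i/\nu_i$. Put
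$$E_s=r^2e^{\ell_s+a_sW},\qquad R_s=E_s-\sum_{s(i)=s}\om_i .$$
By \eqref{ti} and Lemma \ref{exp}, for each $i$,
\begin{equation}\label{prod}
E_{s(i)}=\om_i\prod_{l<i}\big(1+e^{-2\be_l(t-t_l)}\big)^{-2\nu_i/\nu_l}\prod_{l>i}\big(1+e^{2\be_l(t-t_l)}\big)^{-2\nu_i/\nu_l}.
\end{equation}

\begin{lem}\label{scales}
We have $\de_1<\dots<\de_k$ and $\de_k^{2\be_k}\asymp\e_{s(k)}$. There is $c_0\in(0,1)$, depending only on $\tau$ and the tower, such that the following hold.
\begin{itemize}
\item[(a)] $x_ix_l\le\min\{\de_i,\de_l\}^{c_0}$ for $i\ne l$, and $\de_{k-1}\le\min\{\de_k^{2+c_0},\e_1^{c_0},\e_2^{c_0}\}$.
\item[(b)] $(0,4r_0]$ is a union of consecutive intervals $I_i\ni\de_i$ such that $x_i^{2\be_i}\ls\eb r^2$ for $r\notin I_i$.
\item[(c)] $R_s=O(\eb r^2)$ for $s=1,2$.
\item[(d)] If $\tau=1$, then $x_i^{\be_i}x_l^{\be_l}\ls\eb r^2$ for $i\ne l$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\gamma_i=2\be_i/|\nu_i|$ and $d=2+2/\tau$, so that $\gamma_{i+1}=\gamma_i+d$. Define $\e_*\le\eb$ by $\e_*^{d/2}=\e_1\e_2^{1/\tau}$. Dividing \eqref{ti} by $\nu_i$ and subtracting consecutive equations gives
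\begin{equation}\label{rec}
\de_k^{\gamma_k}\asymp\e_{s(k)}^{1/|\nu_k|},\qquad\de_i^{\gamma_i}\asymp\e_*^{d/2}\de_{i+1}^{\gamma_{i+1}}.
\end{equation}
Hence $\de_i/\de_{i+1}\le\de_i^{d/\gamma_{i+1}}$ and $\de_{k-1}^{\gamma_{k-1}}\le\min\{\de_k^{2\gamma_k},\e_1\e_2^{1/\tau}\}$. Since $x_ix_l\le\de_i/\de_l$ for $i<l$, this proves (a).

On $[\de_i,\de_{i+1}]$, \eqref{rec} gives $x_i^{\gamma_i}x_{i+1}^{\gamma_{i+1}}\asymp(\e_*r^2)^{d/2}$. Let $r_i$ be the point of this interval where $x_i^{2\be_i}=x_{i+1}^{2\be_{i+1}}$. Since $1/|\nu_i|+1/|\nu_{i+1}|=d/2$, the common value is $\asymp\e_*r_i^2$. Cut $(0,4r_0]$ at $r_1,\dots,r_{k-1}$ to obtain the intervals $I_i$. The function $x_i^{2\be_i}/r^2$ is nondecreasing for $r<\de_i$ (constant if $i=1$) and decreasing for $r>\de_i$. This proves (b). It also shows that $x_i^{2\be_i}\ge c\e_*r^2$ on $I_i\cap\{r\le\de_k\}$ when $k\geq2$; for $k=1$ this bound is obvious.

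On $I_i$, \eqref{prod} and (b) give $E_{s(i)}=\om_i(1+O(\eb r^2))$. Let $s'$ be the other species. For $r\le\de_k$, the identity $|E_1||E_2|^{1/\tau}=(\e_*r^2)^{d/2}$ and the last lower bound give $E_{s'}=O(\e_*r^2)$. For $r\ge\de_k$ we have $|E_{s'}|\asymp\e_{s'}r^{2-4a_{s'}N}$, with $a_{s'}N<0$. Together with (b), this proves (c).

If $\tau=1$ and $i<l$, then $\be_l\ge\be_i+2$. So $x_i^{\be_i}x_l^{\be_l}/r^2$ is largest at $r=\de_l$, where it is at most $\de_i^{\be_i}\de_{i+1}^{-\be_{i+1}}\asymp\e_*$.
\end{proof}

From now on we fix
\begin{equation}\label{const}
\eta=\frac{c_0}4,\qquad\mu=2-\eta^2,\qquad\kappa=\begin{cases}1-\eta&\text{if }\tau=1,\\2-\eta&\text{if }\tau\ne1.\end{cases}
\end{equation}
Then $\kappa<\mu$, $\kappa+\mu>2$, $0<2\mu-2-\kappa<2$ and $\de_{k-1}^{1-\eta}=o(\de_k^2)$. Also $\min\{\be_i,4\}\ge2+\kappa+\eta$ for $i\in\RR$.

\section{Variational reduction and proof of the main results}\label{secred}

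We use the following \emph{fixed point principle}. Suppose that a holomorphic map sends the open unit ball of a complex Banach space into the ball of radius $1/8$. By Cauchy's inequality it is a contraction of the closed ball of radius $1/2$, so it has a unique fixed point. The fixed point inherits the symmetries of the map and its smooth or holomorphic dependence on parameters.

The local problem is solved in Appendix B.

\begin{prop}\label{local}
For small $\e_0$ there is a holomorphic map $\mathcal P\ni(\ell,f)\mapsto\psi\in C(\overline D_{4r_0})$ such that $v=W+\psi$ solves \eqref{loc} and $|\psi|\ls\min\{\eb^c,r^{1-\eta}\}$. The map commutes with rotations and sends real data to real functions.
\end{prop}

We now place these solutions on $S$. Let $U\subset\Omega$ be a compact neighbourhood of $\DD$ on which \eqref{res} holds. For $\xi\in U$ choose a holomorphic coordinate $y_j$ centred at $\xi_j$, with $g=e^{\varphi_j}|dy_j|^2$, $\varphi_j(0)=0$ and
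\begin{equation}\label{coord}
\nabla\varphi_j(0)=0\ \text{ if }k_j=1,\qquad\nabla\big[(1+\tau)\varphi_j+\tau\log V_1+\log V_2\big](0)=0\ \text{ if }k_j\ge2 .
\end{equation}
To do so, fix a conformal metric of constant curvature, take its standard coordinate $z$ centred at $\xi_j$, and put $y_j=c_1z+c_2z^2$ with $c_1>0$. The conditions determine $c_1$ and $c_2$. Thus $y_j$ is defined up to a rotation, which does not affect the functions constructed below, and locally it can be chosen smoothly in $\xi$. The values $\rho_j(\xi_j)$ are unchanged by this choice. By \eqref{coord}, the vector $a_s^{-1}\nabla(\log V_s+\varphi_j)(0)$ is the same for all species $s$ present in the $j$-th tower.

Take $r_0$ so small that the discs $B_{5r_0}(\xi_j)$ are disjoint and lie in $\{V_1V_2>0\}$. Let $\chi_j=\chi(|y_j|)$, where the cut-off $\chi$ equals $1$ on $[0,r_0]$ and $0$ on $[2r_0,\infty)$. Fix a bump function $\tilde\chi\ge0$ supported in $(r_0,2r_0)$. Let $Y_j=\chi_jy_j-e_j\tilde\chi(|y_j|)$, with $e_j\in\mathbb R^2$ chosen so that $\int_SY_j\,dv_g=0$. The function
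$$w^0=u_\xi+4\sum_jN_j\chi_j\log|y_j|$$
is smooth on $S$.

Let $\e_1,\e_2>0$ be small, and let $w$ lie in a small fixed ball around $w^0$ in $C^4(S;\mathbb C)$. Define
\begin{equation}\label{pj}
\begin{gathered}
p_j=\nabla\big[w+a_s^{-1}(\log V_s+\varphi_j)\big](0)\quad\text{for any $s$ with }M_{js}>0,\\
\ell_{js}+f_{js}=\log(\e_sV_s)+\varphi_j+a_s(w-p_j\cdot y_j),\qquad f_{js}(0)=0 .
\end{gathered}
\end{equation}
For $w=w^0$ we have $\Delta f_{js}(0)=\KK_s(\xi_j)$. By \eqref{res}, the data $(\ell_j,f_j)$ therefore satisfy \eqref{data} for a suitable $C_0$, and stay at a fixed distance from $\partial\mathcal P$. Since $|e^{\ell_{js}}|\asymp\e_s$, the two meanings of $\e_s$ and $\eb$ are interchangeable in estimates. Let $v_j$ be the solution given by Proposition \ref{local}, and set
$$P=\sum_jp_j\cdot Y_j,\qquad u=w+\sum_j\chi_jv_j-P,\qquad Q(u)=\sum_s\frac{\e_s}{a_s}V_se^{a_su}.$$

\begin{prop}\label{global}
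For $\xi\in U$ and small $\e_1,\e_2>0$ there is a real $w$, with $\|w-w^0\|_{C^4}\ls\eb^c$, such that
\begin{equation}\label{proj}
\Delta_g(u+P)+Q(u)\ \text{ is constant on }S,\qquad\int_Su\,dv_g=0 .
\end{equation}
The functions $u,P\in C^2(S)$ are $C^1$ in $(\e,\xi)$. Outside $\bigcup_jB_{r_0}(\xi_j)$, the function $u+P-u_\xi$ and its first derivatives in $\xi$ are $O(\eb^c)$. With $z_s=\log\e_s$, the reduced energy
$$F(z,\xi)=\frac12\int_S\big(|\nabla u|_g^2-|\nabla P|_g^2\big)dv_g-\sum_s\frac{\e_s}{a_s^2}\int_SV_se^{a_su}dv_g$$
is smooth.
\end{prop}
\begin{proof}
Put $\hat v_j=v_j+4N_j\log|y_j|$. By the form of $W$ and Proposition \ref{local}, $\hat v_j=O(\eb^c)$ in $L^1(D_{4r_0})$ and uniformly for $r\ge r_0/2$. Interior estimates for \eqref{loc} give the same bound in $C^5(\{3r_0/4\le r\le3r_0\})$. Let
$$\mathcal E(w)=\Delta_g\Big(w^0+\sum_j\chi_jv_j\Big)+Q(u)-\frac{8\pi}{|S|}\sum_jN_j .$$
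By \eqref{loc} and \eqref{pj}, $\mathcal E(w)=0$ in each $B_{r_0}(\xi_j)$. Elsewhere $\mathcal E(w)=\sum_j\Delta_g(\chi_j\hat v_j)+Q(u)$. Hence $\|\mathcal E(w)\|_{C^3}\ls\eb^c$. Since $u+P=u_\xi+(w-w^0)+\sum_j\chi_j\hat v_j$, problem \eqref{proj} is equivalent to
\begin{equation}\label{fix}
w-w^0=\int_SG(\cdot,x)\mathcal E(w)(x)\,dv_g(x)-\frac1{|S|}\sum_j\int_S\chi_j\hat v_j\,dv_g .
\end{equation}
The right side is holomorphic in $w$ and is $O(\eb^c)$ in $C^4$. The fixed point principle gives $w$.

Near a given $\xi^0$, pull everything back by diffeomorphisms of $S$ which depend smoothly on $\xi$ and carry the charts at $\xi^0$ to the charts at $\xi$. The charts are then fixed, while $g,V_s,w^0,Y_j$ and the Green operator depend smoothly on $\xi$. So the right side of \eqref{fix} is smooth in $(w,z,\xi)$. Its first derivatives are $O(\eb^c)$: for the maps $(\ell_j,f_j)\mapsto\hat v_j$ this is Cauchy's inequality, and $Q$ carries the factors $\e_s$. By the implicit function theorem the pulled-back $w-w^0$ is smooth in $(z,\xi)$, with first derivatives $O(\eb^c)$ in $C^4$. By interior regularity the pulled-back $u$ is smooth with values in $C^4$, so $F$ is smooth. Undoing the pull-back costs one space derivative and gives the remaining claims.
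\end{proof}

Write $p=(p_1,\dots,p_m)$ and $\la_s(z,\xi)=a_s^{-2}\e_s\int_SV_se^{a_su}dv_g$. If $p=0$, then \eqref{proj} says that $u$ solves \eqref{mf} with these parameters. The next result is proved in Section \ref{secen}.

\begin{theo}\label{energy}
For small $\eb$, uniformly in $\xi\in U$,
\begin{equation}\label{gradF}
\nabla_\xi F=-32\pi^2\nabla\Phi+O(\eb^c),
\end{equation}
and $\nabla_\xi F=0$ if and only if $p=0$. At the points where $p=0$ we have
\begin{equation}\label{rough}
\partial_{z_s}F=-\la_s(z,\xi),\qquad\la_s(z,\xi)-\la_s^*=O(\e_s^c).
\end{equation}
If in addition $\e_s=\varrho^{q_s}$ and $\e_{3-s}\le\varrho^{q_{3-s}}$, then, uniformly as $\varrho\to0$,
\begin{equation}\label{fine}
\frac{a_s^2(\la_s(z,\xi)-\la_s^*)}{\varrho}=o(1)+\begin{cases}\dfrac{2\pi^2(8q_s^2)^{-1/q_s}}{q_s\sin(\pi/q_s)}A_s(\xi)&\text{if }q_s>1,\\[3mm]\dfrac{A_s(\xi)}{16}\Big(\log\dfrac8\varrho-1\Big)+\dfrac{B_s(\xi)}8&\text{if }q_s=1.\end{cases}
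\end{equation}
\end{theo}

\begin{proof}[\bf Proof of Theorem \ref{free}]
Take $U$ with smooth boundary. By \eqref{gradF}, after a constant is subtracted on each component of $U$, $-F(z,\cdot)/32\pi^2$ tends to $\Phi$ in $C^1(U)$ as $\eb\to0$. By stability it has a critical point in $U$. There $p=0$, so $u$ is a solution. The same argument applies in every smaller neighbourhood of $\DD$, so we can arrange that $\operatorname{dist}(\xi,\DD)\to0$.

Now $u=u_\xi+\sum_j\chi_j\hat v_j+o(1)$. Since $|y_j|/d_g(\cdot,\xi_j)\to1$ at $\xi_j$, Proposition \ref{local} gives \eqref{prof}. The densities $\e_sV_se^{a_su}$ tend to zero away from the points $\xi_j$. Their integrals over $B_{r_0}(\xi_j)$ tend to $8\pi M_{js}$, by Lemma \ref{mass} below. This gives \eqref{conc}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Shrink $U$ so that the first condition in \eqref{sign} holds on $U$ and $\max\{\sigma_sA_s,\sigma_sB_s\}\ge c$ there. Take $\NN\subset\operatorname{int}U$ as in Definition \ref{stable}. Fix a small $\varrho$ and put $z_s^+=q_s\log\varrho$. We only consider $z$ with $z_1\le z_1^+$ and $z_2\le z_2^+$, so that $\eb\le\varrho$.

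Where $p=0$, \eqref{gradF} gives $|\nabla\Phi|\ls\varrho^c$, and so $\sigma_sA_s\ge-C\varrho^c$. By \eqref{fine} there is $c'>0$ such that
$$\sigma_s(\la_s(z,\xi)-\la_s^*)\ge c'\varrho\qquad\text{if }p=0\text{ and }z_s=z_s^+ .$$
Let $\la$ satisfy $0<\sigma_s(\la_s-\la_s^*)<c'\varrho$ for $s=1,2$. By \eqref{rough} we can choose $z_s^-<z_s^+$ such that $|\la_s(z,\xi)-\la_s^*|<|\la_s-\la_s^*|$ if $p=0$ and $z_s=z_s^-$. Put
$$\mathcal Q=[z_1^-,z_1^+]\times[z_2^-,z_2^+],\qquad\tilde F=-\frac{F+\la\cdot z}{32\pi^2},\qquad\mathcal Z=\{(z,\xi)\in\mathcal Q\times\NN:p=0\}.$$
By Theorem \ref{energy}, a critical point of $\tilde F$ gives a solution of \eqref{mf} with the prescribed $\la$. Moreover $\pm\sigma_s\partial_{z_s}\tilde F>0$ on $\mathcal Z\cap\{z_s=z_s^\pm\}$.

Let $X^0_s=\sigma_s(z_s-\frac12(z_s^++z_s^-))$. Choose a smooth cut-off $0\le\vartheta\le1$ which equals $1$ near $\mathcal Z$ and vanishes at the points of each face $z_s=z_s^\pm$ where $\pm\sigma_s\partial_{z_s}\tilde F\le0$. Then $X=\vartheta\nabla_z\tilde F+(1-\vartheta)X^0$ satisfies $\pm\sigma_sX_s>0$ on the whole face $z_s=z_s^\pm$. For $\varsigma>0$ consider the flow
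\begin{equation}\label{flow}
\dot z=\varsigma X,\qquad\dot\xi=\nabla_\xi\tilde F .
\end{equation}
On the part of $\mathcal Q\times\NN$ where $\vartheta<1$, $|\nabla_\xi\tilde F|$ is bounded below. So for small $\varsigma$ the derivative of $\tilde F$ along \eqref{flow} is positive on $\mathcal Q\times\NN$, except at critical points of $\tilde F$.

Deform the field in \eqref{flow} linearly to $(\varsigma X^0,\nabla\Phi)$. We claim that $\mathcal Q\times\NN$ stays isolating. A complete orbit in this set cannot meet $\partial\mathcal Q\times\NN$, because all the fields are transverse to the faces. Its $\xi$-component satisfies $|\dot\xi-\nabla\Phi(\xi)|\le C\varrho^c$. If such curves met $\partial\NN$ for arbitrarily small $\varrho$, the Arzel\`a--Ascoli theorem would give a complete orbit of $\nabla\Phi$ in $\NN$ meeting $\partial\NN$. So the claim holds for all $\varrho$ below a threshold which does not depend on $\la$.

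The Conley index of $\mathcal Q\times\NN$ for \eqref{flow} therefore has nonzero homology, and the maximal invariant subset is compact and nonempty. A maximum point of $\tilde F$ on this subset is a critical point of $\tilde F$. This proves existence. As $\la\to\la^*$ we may let $\varrho\to0$ and take $\NN$ in smaller and smaller neighbourhoods of $\DD$. Then \eqref{prof} and \eqref{conc} follow as in the previous proof.
\end{proof}

\section{The reduced energy}\label{secen}

For real data let $\mathfrak m_s=\int_{D_{r_0}}e^{\ell_s+f_s+a_sv}dy$, with $v$ as in Proposition \ref{local}. By Taylor's formula,
$$\fp[h]=\lim_{r\to0}\Big[8\int_{D_{r_0}\setminus D_r}\frac{h}{|y|^4}dy-\frac{8\pi}{r^2}h(0)-4\pi\Delta h(0)\log\frac1r\Big]$$
is a bounded linear functional on $C^4(\overline D_{r_0})$. The next lemma is proved at the end of Appendix B. For a single Liouville equation, expansions of the types (b) and (c) are known; see \cite{CL,EF}.

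\begin{lem}\label{mass}
We have $\mathfrak m_s-8\pi M_s=O(\e_s^c)$. Up to an error $o(\de_k^2+\eb)$, uniform as $\eb\to0$, the difference $\mathfrak m_s-8\pi M_s$ equals
\begin{itemize}
\item[(a)] $e^{\ell_s}\int_{D_{r_0}}e^{f_s}|y|^{-4a_sN}dy$, if $s\ne s(k)$;
\item[(b)] $\dfrac{2\pi^2}{\be_k\sin(\pi/\be_k)}\,\alpha_s\de_k^2$, if $s=s(k)$ and $k\ge2$;
\item[(c)] $\de_1^2\big\{4\pi\Delta(e^{f_s})(0)\,(\log\frac1{\de_1}-1)+\fp[e^{f_s}]\big\}$, if $s=s(k)$ and $k=1$.
\end{itemize}
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{energy}]
Differentiating $F$ and using \eqref{proj}, we get
\begin{equation}\label{dF}
dF=-\sum_s\la_s(z,\xi)\,dz_s+\sum_jp_j\cdot\int_S\Delta_gY_j\;d(u+P)\,dv_g .
\end{equation}
This gives the first identity in \eqref{rough}. The function $\Delta_gY_j$ is supported in $r_0\le|y_j|\le2r_0$, where $\partial_\xi(u+P)=\partial_\xi u_\xi+O(\eb^c)$. By Green's formula, $\int_S\Delta_gY_j\,\partial_{\xi_l}u_\xi\,dv_g=-8\pi N_l\,dY_j(\xi_l)$. Here $dY_j(\xi_l)$ is the identity for $l=j$ and zero otherwise. Thus
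\begin{equation}\label{Fp}
\nabla_{\xi_j}F=-8\pi N_jp_j+O(\eb^c|p|).
\end{equation}
Since $N_j\ne0$, $\nabla_\xi F$ vanishes exactly when $p$ does.

We have $p_j=p_j^0+O(\eb^c)$, where $p_j^0$ is given by \eqref{pj} with $w=w^0$. Multiply that formula by $M_{js}/a_s$ and sum over $s$. By Lemma \ref{exp},
$$N_jp_j^0=\nabla\Big[N_jw^0+N_j^2\varphi_j+\sum_s\frac{M_{js}}{a_s^2}\log V_s\Big](0).$$
In the chart $y_j$, the function $\tilde H(y,y')=G+\frac1{2\pi}\log|y-y'|$ is smooth and symmetric, and $H(x,x)=\tilde H(y,y)+\varphi_j(y)/4\pi$. Near $\xi_j$ we have $w^0=8\pi N_j\tilde H(\cdot,0)+8\pi\sum_{l\ne j}N_lG(\cdot,\xi_l)$. Comparing with \eqref{Phi}, we find $N_jp_j^0=4\pi\nabla_{\xi_j}\Phi$. Now \eqref{Fp} gives \eqref{gradF}.

Suppose that $p=0$. With $\mathfrak m_{js}$ the local masses of the $j$-th tower,
\begin{equation}\label{sum}
a_s^2(\la_s(z,\xi)-\la_s^*)=\sum_j(\mathfrak m_{js}-8\pi M_{js})+\e_s\Big(\int_{S\setminus\bigcup_jB_{r_0}(\xi_j)}V_se^{a_su_\xi}dv_g+O(\eb^c)\Big).
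\end{equation}
So Lemma \ref{mass} gives the second part of \eqref{rough}. For $j\in J_s$, \eqref{ti} and \eqref{pj} give
$$e^{\ell_{js}+f_{js}}=\e_s\big(e^{\varphi_j}\rho_j+O(\eb^c)\big)\ \text{ in }C^4(\overline D_{r_0}),\qquad8\bar\be_j^2\,\de_{jk_j}^{2\bar\be_j}=\e_s\big(\rho_j(\xi_j)+O(\eb^c)\big),$$
and $\Delta f_{js}(0)=\KK_s(\xi_j)+O(\eb^c)$. Under the assumptions of \eqref{fine}, $\eb\le\varrho$ and $\de_{jk_j}^2\ls\varrho$ for all $j$. All the errors in Lemma \ref{mass} are therefore $o(\varrho)$.

If $q_s>1$, then $\e_s|\log\e_s|=o(\varrho)$. Only the terms of type (b) with $\bar\be_j=q_s$ contribute to \eqref{sum} at order $\varrho$, and they give the first line of \eqref{fine}.

If $q_s=1$, then $k_j=1$ for all $j\in J_s$. The terms of type (a) extend the integral in \eqref{sum} over the discs with $j\notin J_s$. Since $\Delta(e^{\varphi_j}\rho_j)(0)=(\Delta_g\rho_j-2K\rho_j)(\xi_j)$, each $j\in J_s$ contributes
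$$\frac\varrho8\Big\{4\pi(\Delta_g\rho_j-2K\rho_j)(\xi_j)\Big(\frac12\log\frac8{\varrho\,\rho_j(\xi_j)}-1\Big)+\fp[e^{\varphi_j}\rho_j]\Big\}+o(\varrho).$$
Summing gives the second line of \eqref{fine}.
\end{proof}

\section{Appendix A}

We use the notation of Section \ref{secapp}. Let $[h]_n(t)$ be the coefficient of $e^{\mathrm in\theta}$ in $h$. Put
$$\om=\sum_l\om_l,\qquad L=\Delta_c+\om,\qquad L_n=\partial_t^2-n^2+\om .$$
Let $\XX_a$ be the space of continuous complex functions on the half-line or half-cylinder $\{t\le T\}$ with $\|h\|_a=\sup r^{-a}|h|<\infty$.

\begin{lem}\label{ode}
Fix $a\in\{\mu,2\}$ and an integer $n\ge0$ with $n\ne a$. For small $\e_0$ and every $h\in\XX_a$, the following problem has a unique solution with $\phi\in\XX_a$:
\begin{itemize}
\item[(i)] if $n<a$: $L_n\phi=h$;
\item[(ii)] if $n>a$ and $n\notin\{\be_i:i\in\RR\}$: $L_n\phi=h$, $\phi(T)=0$;
\item[(iii)] if $n=\be_i$ with $i\in\RR$: $L_n\phi=h+\Lambda\om_iZ_i$, $\phi(T)=0$, $\int\om_iZ_i\phi\,dt=0$, with $\Lambda\in\mathbb C$ unknown.
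\end{itemize}
Moreover $\|\phi\|_a\ls\|h\|_a$, and $|\Lambda|\ls\de_i^a\|h\|_a$ in case (iii).
\end{lem}
\begin{proof}
The operator $\partial_t^2-n^2$ has a bounded inverse $\mathsf K_n$ on $\XX_a$. For $n<a$ it is obtained by integrating from $-\infty$. For $n>a$ it is the Dirichlet inverse, and the barrier $r^a$ gives $\|\mathsf K_n\|\le(n^2-a^2)^{-1}$. The map $\phi\mapsto\mathsf K_n(\om\phi)$ is compact, because $\om\to0$ as $t\to-\infty$. By the Fredholm alternative it suffices to prove the a priori estimate.

Suppose that along a sequence $\eb\to0$, $\|h\|_a\to0$ and $\|\phi\|_a+\de_i^{-a}|\Lambda|=1$, where the second term appears only in case (iii). Fix $l$. By Lemma \ref{scales}(a), a subsequence of $\de_l^{-a}\phi(t+\log\de_l)$ converges in $C^1_{loc}(\mathbb R)$ to a function $\phi_\infty$ with $|\phi_\infty|\le e^{at}$ and
$$\phi_\infty''-n^2\phi_\infty+2\be_l^2Z^2\phi_\infty=2\be_l^2\Lambda_\infty Z^3,\qquad Z=\sech\be_l(t-\mathrm i\upsilon),\quad|\be_l\upsilon|\le\pi/8 .$$
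Here $\Lambda_\infty=\lim\de_i^{-a}\Lambda$ in case (iii) with $l=i$, and $\Lambda_\infty=0$ otherwise. We claim that $\phi_\infty=0$ and $\Lambda_\infty=0$.

If $n<a$, no nonzero solution is $O(e^{at})$ at $-\infty$. If $n>a$ and $n\ne\be_l$, a basis of solutions is
\begin{equation}\label{jost}
e^{\pm nt}\big(n\mp\be_l\tanh\be_l(t-\mathrm i\upsilon)\big),
\end{equation}
and no nonzero combination is $O(e^{at})$ at both ends. If $n=\be_l>a$, we are in case (iii) with $l=i$, by Lemma \ref{exp}. Shifting the contour shows that $\int Z^4\,dt>0$. Testing with $Z$ gives $\Lambda_\infty=0$. Then $\phi_\infty$ is a multiple of $Z$, and the orthogonality condition forces $\phi_\infty=0$.

The claim holds for every $l$, so $\|\om\phi\|_a\to0$ and $\de_i^{-a}\Lambda\to0$. Applying $\mathsf K_n$ gives $\|\phi\|_a\to0$, a contradiction.
\end{proof}

\begin{prop}\label{lin}
There is a uniformly bounded linear operator $\mathsf T$ on $\XX_\mu$ such that $\phi=\mathsf Th$ solves
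\begin{equation}\label{mult}
L\phi=h+\sum_{i\in\RR}\om_iZ_i\big(\Lambda_i^+e^{\mathrm i\be_i\theta}+\Lambda_i^-e^{-\mathrm i\be_i\theta}\big)
\end{equation}
for some constants $\Lambda_i^\pm$. For $|n|\le2\max_l\be_l$, the mode $[\phi]_n$ is given by Lemma \ref{ode}. The operator depends holomorphically on $\ell$, commutes with rotations, and is real for real $\ell$.
\end{prop}
\begin{proof}
On functions having only modes $|n|>n_0$, the Dirichlet inverse of $\Delta_c$ has norm at most $\sum_{|n|>n_0}(n^2-\mu^2)^{-1}$. The potential $\om$ is radial and uniformly bounded. So for a large fixed $n_0$, a Neumann series inverts $L$ on these functions. Apply Lemma \ref{ode} to the finitely many remaining modes. The last assertions follow from uniqueness.
\end{proof}

Formula \eqref{jost} lets us continue the kernel element $Z_i$ through the other bubbles.

\begin{lem}\label{Ztilde}
For $i\in\RR$ and $n=\be_i$ let
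$$\tilde Z_i=Z_i\prod_{l<i}\frac{n-\be_l\Theta_l}{n-\be_l}\prod_{l>i}\frac{n+\be_l\Theta_l}{n-\be_l}.$$
Then $\tilde Z_i=O(x_i^n)$, $x_i^n(\tilde Z_i-Z_i)=O(\eb r^2)$ and $L_n\tilde Z_i=O(\eb r^2x_i^n)$.
\end{lem}
\begin{proof}
Call the factors $\pi_l$. They are well defined and bounded, by Lemma \ref{exp}. By Lemma \ref{scales}(b), $\pi_l=1+O(\eb r^2)$ on $I_i$, while $x_i^{2n}\ls\eb r^2$ off $I_i$. This gives the first two bounds.

Take the upper sign for $l>i$ and the lower sign for $l<i$. Then $\pi_l''\mp2n\pi_l'+\om_l\pi_l=0$ and $\pi_l'=O(|\om_l|)$. Also $Z_i'=-n\Theta_iZ_i$ and $Z_i''-n^2Z_i+\om_iZ_i=0$. Hence
$$|L_n\tilde Z_i|\ls x_i^n\Big(\sum_{l\ne i}|\pm1-\Theta_i||\om_l|+\sum_{l\ne l'}|\om_l\om_{l'}|\Big).$$
Off $I_l$ we have $\om_l=O(\eb r^2)$. On $I_l$, both $\pm1-\Theta_i$ and $\om_{l'}$ are $O(\eb r^2)$.
\end{proof}

\begin{lem}\label{Xi}
Let $\be\ge1$ and $\om^\be=2\be^2\sech^2\be t$. The equation $\Xi''+\om^\be\Xi=4e^{2t}$ has a solution $\Xi_\be$, holomorphic for $|\be\operatorname{Im}t|<\pi/4$, such that $\Xi_\be-e^{2t}$ and its derivative are $O(e^{2\operatorname{Re}t-|\operatorname{Re}t|})$. It satisfies
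$$\Gamma_\be:=\int_{\mathbb R}\om^\be\sech^2(\be t)\,\Xi_\be\,dt>0,\qquad\int_{\mathbb R}\om^\be\,\Xi_\be\,dt=\frac{4\pi}{\be\sin(\pi/\be)}\ \text{ if }\be>1,$$
and $\int_{-\infty}^X\om^1\Xi_1\,dt=8X-8+o(1)$ as $X\to+\infty$.
\end{lem}
\begin{proof}
The difference $\Xi_\be-e^{2t}$ must solve the same equation with right side $-\om^\be e^{2t}$. Use variation of constants from $-\infty$, with the homogeneous solutions $\tanh\be t$ and $1-\be t\tanh\be t$. The result is $O(|t^2e^{(2+2\be)t}|)$ at $-\infty$ and grows polynomially at $+\infty$.

Let $\phi_1=1-\tanh\be t$. The operator $\partial_t^2+\om^\be$ sends $\phi_1$ to $\om^\be$ and $\phi_1^2/2$ to $\om^\be\sech^2\be t$. Integrating by parts gives $\Gamma_\be=2\int\phi_1^2e^{2t}dt>0$ and
$$\int_{-\infty}^X\om^\be\Xi_\be\,dt=8\int_{-\infty}^X\frac{e^{2t}}{1+e^{2\be t}}dt+(\phi_1'\Xi_\be-\phi_1\Xi_\be')(X).$$
The boundary term tends to $0$ if $\be>1$ and to $-8$ if $\be=1$.
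\end{proof}

\section{Appendix B}

\begin{proof}[\bf Proof of Proposition \ref{local}]
For $r>0$, the function $v=W+\psi$ solves \eqref{loc} if and only if
$$\mathcal F:=\Delta_c\psi+\sum_l\nu_l^{-1}\om_l\big(e^{f_{s(l)}+\nu_l\psi}-1\big)+\sum_sa_s^{-1}R_se^{f_s+a_s\psi}=0 .$$
If $\psi$ is bounded, the singularity at $y=0$ is removable. When $M_s>0$, Taylor's formula gives
\begin{equation}\label{taylor}
f_s=O(r^2),\qquad[f_s]_0=\tfrac14\alpha_sr^2+O(r^4),\qquad[f_s]_n=O(r^{\min\{|n|,4\}}).
\end{equation}

\emph{Step 1: deformation of the resonant bubbles.} For $i\in\RR$ take $b_i^\pm\in\mathbb C$ with $|b_i^\pm|<\de_i^\kappa$. Put $b_i=b_i^+e^{\mathrm i\be_i\theta}+b_i^-e^{-\mathrm i\be_i\theta}$ and
$$\zeta_i=-2\log\Big(1-\tfrac12Z_ib_i+\tfrac12b_i^+b_i^-(1+\Theta_i)\Big),\qquad\hat\zeta_i=\zeta_i-Z_ib_i .$$
With $z_\pm=e^{\be_i(t-t_i\pm\mathrm i\theta)}$, the argument of the logarithm is $[(1-b_i^+z_+)(1-b_i^-z_-)+z_+z_-]/(1+z_+z_-)$. Since $\Delta_c=4\be_i^2z_+z_-\partial_{z_+}\partial_{z_-}$, direct differentiation gives
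\begin{equation}\label{liou}
\Delta_c\zeta_i+\om_i(e^{\zeta_i}-1)=0 .
\end{equation}
Expanding the logarithm, we find
\begin{equation}\label{zeta}
|\hat\zeta_i|\ls\de_i^{2\kappa}\min\{1,r/\de_i\}^{2\be_i}\le\de_i^{2\kappa-2}r^2x_i,\qquad|\hat\zeta_i-[\hat\zeta_i]_0|\ls\de_i^\kappa x_i^{\be_i}r^\kappa .
\end{equation}
For $l\ne i$ we have the interaction estimates
\begin{equation}\label{inter}
\de_i^\kappa x_i^{\be_i}x_l^{\be_l}\ls\eb^cr^2,\qquad x_l|\hat\zeta_i|\ls\eb^cr^2 .
\end{equation}
If $\tau=1$, the first one follows from Lemma \ref{scales}(d). If $\tau\ne1$, its left side is at most $r^2\de_i^{-\eta}x_ix_l\le r^2\de_i^{3\eta}$, by \eqref{el} and Lemma \ref{scales}(a). In the same way, \eqref{zeta} gives $x_l|\hat\zeta_i|\ls r^2\de_i^{-2\eta}x_ix_l\le r^2\de_i^{2\eta}$.

Set $\zeta_l=0$ for $l\notin\RR$. We look for $\psi$ in the form
$$\psi=\phi+\sum_{i\in\RR}\nu_i^{-1}(\tilde Z_ib_i+\hat\zeta_i),\qquad\|\phi\|_\mu<1 .$$
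Note that $|\psi-\phi|\ls\min\{\de_k,r\}^\kappa$. Define $h_l$ and $\varkappa_l$ by
$$f_{s(l)}+\nu_l\psi=\zeta_l+h_l,\qquad h_l=f_{s(l)}+\nu_l\phi+\varkappa_l .$$
These functions are bounded, and $\varkappa_l=0$ if $\RR=\emptyset$. By \eqref{inter} and Lemma \ref{Ztilde},
\begin{equation}\label{kap}
x_l^{\be_l}|\varkappa_l|\ls\eb^cr^2,\qquad x_l^{\be_l}|h_l|\ls r^\mu .
\end{equation}

\emph{Step 2: the projected problem.} By \eqref{liou}, $(\Delta_c+\om_i)\hat\zeta_i=-\om_i(e^{\zeta_i}-1-\zeta_i)$. Using this, we obtain the identity
\begin{equation}\label{dec}
\mathcal F=L\phi+\sum_l\nu_l^{-1}\om_lf_{s(l)}+\sum_{l\in\RR}\mathcal M_l+\mathcal S,\qquad\mathcal M_l=\nu_l^{-1}\om_l(e^{\zeta_l}-1)h_l,
\end{equation}
where
$$\mathcal S=\sum_l\nu_l^{-1}\om_le^{\zeta_l}(e^{h_l}-1-h_l)+\sum_{i\in\RR}\nu_i^{-1}\Big(b_iL_{\be_i}\tilde Z_i+\hat\zeta_i\sum_{l\ne i}\om_l\Big)+\sum_sa_s^{-1}R_se^{f_s+a_s\psi}.$$
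We estimate the terms of $\mathcal S$ in turn.
\begin{itemize}
\item By \eqref{kap}, \eqref{el} and \eqref{const}, $|\om_lh_l^2|\ls x_l^2r^{2\mu}+\eb^cr^4\ls\eb^cr^{2+\kappa}$.
\item By Lemma \ref{Ztilde}, $b_iL_{\be_i}\tilde Z_i=O(\eb r^{2+\kappa})$.
\item By \eqref{zeta} and \eqref{inter}, $\hat\zeta_i\om_l=O(\eb^cr^2)$ for $l\ne i$, and its non-radial part is $O(\eb^cr^{2+\kappa})$.
\item By Lemma \ref{scales}(c), the last sum is $O(\eb r^2)$. If $k\ge2$, then $f_s+a_s\psi=O(r^\kappa)$ for both $s$, so its non-radial part is $O(\eb r^{2+\kappa})$.
\end{itemize}
Together with \eqref{kap}, these bounds give
\begin{equation}\label{S}
\mathcal S=O(\eb^cr^2),\qquad\mathcal S-[\mathcal S]_0=O(\eb^cr^{2+\kappa})\ \text{ if }k\ge2,\qquad|\mathcal M_l|\ls\de_l^\kappa x_l^{\be_l}r^\mu\ls\eb^cr^2 .
\end{equation}
Also $|\om_lf_{s(l)}|\ls\de_l^{2-\mu}r^\mu$. So the holomorphic map $\phi\mapsto-\mathsf T(\mathcal F-L\phi)$ has norm $O(\eb^c)$ on the unit ball of $\XX_\mu$. Its fixed point $\phi$ is holomorphic in $(b,\ell,f)$ and satisfies
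\begin{equation}\label{pp}
\|\phi\|_\mu\ls\eb^c,\qquad\mathcal F=\sum_{i\in\RR}\om_iZ_i\big(\Lambda_i^+e^{\mathrm i\be_i\theta}+\Lambda_i^-e^{-\mathrm i\be_i\theta}\big).
\end{equation}

\emph{Step 3: sharper estimates for some modes.} We claim that
\begin{equation}\label{modes}
[\phi]_0=\sum_l\frac{\alpha_{s(l)}}{4\nu_l}\big(e^{2t_l}\Xi_{\be_l}(t-t_l)-r^2\big)+O(\eb^cr^2),\qquad[\phi]_{\pm2\be_i}=O(\eb^cr^2)\ \text{ for }i\in\RR .
\end{equation}
By Lemma \ref{Xi}, the $l$-th term of the sum is $O(r^2x_l)$, and $\partial_t^2+\om_l$ sends it to $-\alpha_{s(l)}\om_lr^2/4\nu_l$. So $L_0$ sends the difference between $[\phi]_0$ and the sum to $O(\eb^cr^2)$, by \eqref{taylor}, \eqref{dec}, \eqref{S} and Lemma \ref{scales}(a). Since $2\be_i\ge6$, the datum $h$ in the problem solved by $[\phi]_{\pm2\be_i}$ is also $O(\eb^cr^2)$. Lemma \ref{ode} with $a=2$, and uniqueness in $\XX_\mu\supset\XX_2$, prove the claim. In particular, for every level $i$ and every fixed $a>2$,
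\begin{equation}\label{mean}
\int_{-\infty}^Tx_i^a\,\Big|[f_{s(i)}+\nu_i\phi]_0-\tfrac14\alpha_{s(i)}e^{2t_i}\Xi_{\be_i}(t-t_i)\Big|\,dt\ls\int_{-\infty}^T x_i^ar^2\Big(\eb^c+r^2+\sum_{l\ne i}x_l\Big)dt\ls\eb^c\de_i^2 .
\end{equation}

\emph{Step 4: the choice of $b$.} Fix $i\in\RR$ and let $n=\be_i$. By Lemma \ref{Ztilde}, $\int\om_iZ_i\tilde Z_i\,dt$ has a positive limit. So $\Lambda_i^\pm=0$ if and only if $\int[\mathcal F]_{\pm n}\tilde Z_i\,dt=0$. We claim that
\begin{equation}\label{red}
\int_{-\infty}^T[\mathcal F]_{\pm n}\tilde Z_i\,dt=\frac{\Gamma_n\alpha_{s(i)}}{4\nu_i}e^{2t_i}b_i^\pm+O(\eb^c\de_i^{2+\kappa}).
\end{equation}
Call a term of \eqref{dec} negligible if it contributes $O(\eb^c\de_i^{2+\kappa})$ to this integral. Since $n\ge2+\kappa+\eta$, \eqref{el} shows that a term is negligible if its mode $\pm n$ is $O(\eb^cr^{2+\kappa})$. This applies to $\mathcal S$. It also applies to $\om_lf_{s(l)}$, whose mode $\pm n$ is $O(x_l^2r^{2+\kappa+\eta})=O(\de_l^\eta r^{2+\kappa})$.

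Next, $[\phi]_{\pm n}(T)=0$, and $[\phi]_{\pm n}'(T)=O(1)$ by the differential equation. Integrating by parts and using Lemma \ref{Ztilde}, we get
$$\Big|\int L_n[\phi]_{\pm n}\,\tilde Z_i\,dt\Big|\ls\de_i^n+\eb\int r^{2+\mu}x_i^n\,dt .$$
As $r^\mu\le r^\kappa$, the term $L\phi$ is negligible.

For $l\in\RR\setminus\{i\}$, \eqref{S} gives $|\mathcal M_l|\ls r^{\kappa+\mu}x_l$. Since $n-\kappa-\mu\ge\eta$ and $(x_ix_l)^{\eta/2}\le\de_i^{2\eta^2}$,
$$\int r^{\kappa+\mu}x_lx_i^n\,dt\le\de_i^{\kappa+\mu}\int x_i^\eta x_l\,dt\ls\de_i^{\kappa+\mu+2\eta^2}=\de_i^{2+\kappa+\eta^2}.$$
So these terms are negligible too.

It remains to consider $\mathcal M_i$. By \eqref{zeta} and \eqref{kap},
$$\mathcal M_i=\nu_i^{-1}\om_iZ_ib_i\,(f_{s(i)}+\nu_i\phi)+O\big(x_i^n(\de_i^{2\kappa}r^\mu+\eb^c\de_i^\kappa r^2)\big).$$
The remainder is negligible. By Lemma \ref{Ztilde}, so is the effect of replacing $\tilde Z_i$ by $Z_i$ in the main term. We are left with
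$$\nu_i^{-1}\int\om_iZ_i^2\Big(b_i^\pm[f_{s(i)}+\nu_i\phi]_0+b_i^\mp[f_{s(i)}+\nu_i\phi]_{\pm2n}\Big)dt .$$
The second summand is negligible by \eqref{taylor} and \eqref{modes}. By \eqref{mean}, Lemma \ref{Xi} and a shift of the contour, the first gives the main term of \eqref{red}. This proves the claim.

Recall that $\Gamma_n>0$, $|\alpha_{s(i)}|>1/C_0$ and $|e^{2t_i}|=\de_i^2$. In the variables $\tilde b_i^\pm=\de_i^{-\kappa}b_i^\pm$, the equations $\Lambda_i^\pm=0$ therefore take the form $\tilde b=\mathcal B(\tilde b)$, with $\mathcal B$ holomorphic and $O(\eb^c)$ on the unit polydisc. The fixed point principle gives a unique solution $b$, holomorphic in $(\ell,f)$. For this $b$ we have $\mathcal F=0$. The bounds on $\psi$ follow from Step 1 and \eqref{pp}. All the steps commute with rotations and, for real data, with $(\phi,b^+,b^-)\mapsto(\bar\phi,\overline{b^-},\overline{b^+})$. Uniqueness gives the last assertion.
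\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{mass}]
Integrals without an indicated measure are taken with respect to $dt\,d\theta$, over subsets of $\{r<r_0\}$. Thus $\mathfrak m_s=\int E_se^{f_s+a_s\psi}$. The integral of $\om_l$ over the whole cylinder is $8\pi\be_l$, and $f_{s(l)}+\nu_l\psi=O(r^{1-\eta})$. Hence
\begin{equation}\label{m1}
\int\om_le^{f_{s(l)}+\nu_l\psi}=8\pi\be_l+O(\de_l^{1-\eta}).
\end{equation}
Let $r_*=\de_{k-1}^{1/2}<\de_k$. By Lemma \ref{scales}(c),
\begin{equation}\label{m2}
\int_{r<r_*}|R_s|+\sum_{l<k}\int_{r>r_*}\om_l\ls\de_{k-1}.
\end{equation}

Suppose that $s\ne s(k)$. For $r_*<r<\de_k$ we have $E_s\ls\om_{k-1}$ by \eqref{prod} if $k\ge2$, and $E_s\ls\e_sr^2$ if $k=1$. For $r>\de_k$ we have $E_s=e^{\ell_s}r^{2-4a_sN}(1+O(\de_k^2/r^2))$. With \eqref{m1} and \eqref{m2}, this gives (a) with the error $O(\e_s\eb^c+\de_{k-1}^{1-\eta})$. By Lemma \ref{scales}(a), it also gives $\mathfrak m_s-8\pi M_s=O(\e_s^c)$.

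Suppose that $s=s(k)$. By \eqref{prod}, $E_s=\om_k(1+O(\de_{k-1}))$ for $r>r_*$. Hence
$$\mathfrak m_s-8\pi M_s=\int\om_ke^{\zeta_k+h_k}-8\pi\be_k+O(\de_{k-1}^{1-\eta}).$$
By \eqref{m1}, this is $O(\e_s^c)$.

Let $k\ge2$, so that $\be_k>1$. Integrating \eqref{liou} over the whole cylinder, we get $\int\om_ke^{\zeta_k}=8\pi\be_k+O(\de_k^{2\be_k})$; this is immediate if $\zeta_k=0$. By \eqref{kap} and \eqref{S},
$$\big|\om_ke^{\zeta_k}(e^{h_k}-1)-\om_k(f_s+\nu_k\phi)\big|\ls x_k^{2\be_k}r^{2\mu}+x_k^{\be_k}(\eb^cr^2+\de_k^\kappa r^\mu).$$
The last term is present only if $\RR\ne\emptyset$, and then $\be_k\ge3$. So the right side has integral $o(\de_k^2)$. Now (b) follows from \eqref{mean} with $a=2\be_k$ and Lemma \ref{Xi}.

Finally let $k=1$, so that $\psi=\phi$ and $\om_1\le8\de_1^2/r^2$. By \eqref{pp} and \eqref{modes},
$$\mathfrak m_s=\int\om_1+\int\om_1\Big(e^{f_s}-1-\frac{\alpha_s}4r^2\Big)+\frac{\alpha_s}4\de_1^2\int\om_1\,\Xi_1(t-t_1)+O(\eb^c\de_1^2|\log\de_1|).$$
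The error is $o(\eb)$, since $\de_1^2\ls\eb$. The angular mean of $e^{f_s}-1-\alpha_sr^2/4$ is $O(r^4)$, and $|\om_1-8\de_1^2/r^2|\ls\de_1^3/r^3$. By this and Lemma \ref{Xi}, the three terms are, up to $o(\de_1^2)$,
$$8\pi-\frac{8\pi\de_1^2}{r_0^2},\qquad8\de_1^2\lim_{r\to0}\int_{D_{r_0}\setminus D_r}\frac{e^{f_s}-1-\alpha_s|y|^2/4}{|y|^4}\,dy,\qquad4\pi\alpha_s\de_1^2\Big(\log\frac{r_0}{\de_1}-1\Big).$$
Since $\Delta(e^{f_s})(0)=\alpha_s$, their sum gives (c).
\end{proof}

\end{document}
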